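\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathfrak{H}}

\begin{document}

\title{Compactifying Quotients of the Lagrangian Grassmannian by Thin Monodromy Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}\footnotesize
Filip showed that the monodromy group of the mirror quintic, and more generally of a variation of Hodge structure of type $(1,1,1,1)$ satisfying his Assumption A, acts properly on large open subsets of the real and complex Lagrangian Grassmannians. He asked whether the two quotients have compatible compactifications as manifolds, and whether the complex quotient is fibered in curves over a surface.

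We answer the first question affirmatively in the real-analytic category, by attaching an explicit boundary at each cusp. We then show that a complex-analytic compactification can be neither algebraic nor K\"ahler, and cannot be a manifold with smooth boundary divisor. For Zariski dense monodromy, the answer to the second question is negative.
\tableofcontents
\normalsize

\section{Introduction}

Period maps take values in quotients of flag domains by monodromy groups, and these quotients are seldom compact. For an arithmetic group acting on a Hermitian symmetric domain, one has the compactification of Baily and Borel \cite{BB66} and the toroidal compactifications of \cite{AMRT10}. For a non-classical domain, Kato and Usui \cite{KU09} attach spaces of nilpotent orbits. This makes room for limits of period maps, but in general it does not produce a compact space.

Thin groups offer another possibility, because they may act properly on a much larger open subset of a flag manifold. For Anosov representations of hyperbolic groups, Guichard and Wienhard \cite{GW12} and Kapovich, Leeb and Porti \cite{KLP18} constructed such open sets with compact quotient. Dumas and Sanders \cite{DS20} studied the complex geometry of the quotients, and their topology is described in \cite{AMTW23,Dav23}. Anosov groups contain no non-trivial unipotent elements, so these results do not cover degenerating families.

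Filip \cite{Fil21} extended the construction to a class of weight $3$ variations of Hodge structure over curves with cusps. The class includes the mirror quintic and the six other hypergeometric Calabi-Yau families shown to be thin by Brav and Thomas \cite{BT14}. For $k=\R,\C$ he obtained a quotient $S(k)$ of an open subset of the Lagrangian Grassmannian of $k^4$. The threefold $S(\C)$ contains, as disjoint open subsets, the quotients of two Siegel spaces and of the non-classical domain of Lagrangians of signature $(1,1)$. Among the questions in \cite{Fil21} are the following two.
\begin{description}
\item[Question 1.] Do $S(\R)$ and $S(\C)$ have compatible compactifications which are manifolds?
\item[Question 2.] Is $S(\C)$ fibered by complex curves over a complex surface?
\end{description}

We set up notation in Section \ref{S2}, and recall Filip's construction and state our theorems in Section \ref{S3}. Sections \ref{S4} and \ref{S5} determine the ends of $S(k)$ and prove the first result (\textbf{Theorem \ref{thmA}}). Here we state it for torsion-free monodromy. In general the only singularities are the orbifold points already present in $S(k)$.\\

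\noindent\textbf{Main Result 1: }\textit{The threefold $S(\C)$ is the complement of a submanifold of real codimension two in a closed real-analytic manifold $\overline{S}(\C)$. Complex conjugation extends to $\overline{S}(\C)$, and its fixed locus is a closed $3$-manifold compactifying $S(\R)$.}\\

By analogy with modular curves, one might expect $\overline{S}(\C)$ to be a complex manifold with a divisor at each cusp. Section \ref{S6} shows that this is impossible, and also treats Question 2 (\textbf{Theorems \ref{thmB}} and \textbf{\ref{thmC}}).\\

\noindent\textbf{Main Result 2: }\textit{If there is a cusp, then $S(\C)$ is not the complement of a complex submanifold in any compact complex manifold. It has no algebraic or K\"ahler compactification. If the monodromy is Zariski dense, then every holomorphic map from $S(\C)$ to a curve or a surface is constant.}\\

We do not exclude every complex-analytic compactification. Remark \ref{rem:wild} describes the case that remains.

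Several ingredients have well-known antecedents. The model of a cusp uses the convexity argument of Kempf and Ness \cite{KN79}; equivariant projections of this kind are used for closed surfaces in \cite{AMTW23,Dav23}. The global step follows the classical treatment of geometrically finite Kleinian groups by Dirichlet domains \cite{BM74}. Extending analytic objects across the limit set is the method of \cite{DS20} in the compact case. In the Appendix we derive from Assumption A, by Filip's gradient argument, the exact form of the Anosov property that we use.

\section{Preliminaries}\label{S2}

Let $(V,\omega)$ be a real symplectic space of dimension $4$, and let $W\subset\bigwedge^2V$ be the kernel of $\omega$. The wedge product gives a symmetric bilinear form $q$ on $W$. We choose its sign so that it has two positive and three negative squares. The group $Sp(V)$ acts through $SO(W)$, and the Pl\"ucker embedding identifies the Lagrangian Grassmannian of $V_\C$ with the quadric threefold
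\[
Z:=\{[w]\in\PP(W_\C)\mid q(w,w)=0\}.
\]
We shall use two elementary facts.
\begin{description}
\item[(F1).] The lines on $Z$ are the projectivized isotropic planes of $W_\C$. Each consists of the Lagrangians containing a given $[v]\in\PP(V_\C)$, and real planes correspond to real $v$. The lines of $v$ and $v'$ meet if and only if $\omega(v,v')=0$.
\item[(F2).] An isotropic vector orthogonal to an isotropic plane $P$ lies in $P$, because $q$ is non-degenerate on the line $P^\perp/P$.
\end{description}

Fix a norm on $W_\C$. The next definition does not depend on this choice.

\begin{definition}
A sequence $g_j\in SO(W)$ \textbf{contracts} a real isotropic plane $P$ if there are real planes $P_j\to P$ with $\|g_j|_{P_j}\|\to0$.
\end{definition}

\begin{lemma}\label{lem:dyn}
Suppose that $g_j$ contracts $P$, and that $[w_j]\to[w]$ in $Z$ with $w\notin P_\C$.
\begin{description}
\item[(i).] We have $\|g_jw_j\|/\|w_j\|\to\infty$.
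\item[(ii).] If $g_j^{-1}$ contracts $P'$, then $g_j[w_j]$ accumulates only on $\PP(P'_\C)$.
\end{description}
\end{lemma}

\begin{proof}
Rescale so that $w_j\to w$. By (F2) there is $u\in P$ with $q(u,w)\neq0$. Choose $u_j\in P_j$ converging to $u$. Then $q(g_ju_j,g_jw_j)\to q(u,w)$ while $g_ju_j\to0$, which gives (i). If a subsequence of $g_j[w_j]$ had a limit outside $\PP(P'_\C)$, then (i) applied to $g_j^{-1}$ would give $\|w_j\|/\|g_jw_j\|\to\infty$ along it. This contradicts (i) for $g_j$.
\end{proof}

Let $\HH$ be the upper half plane, with boundary $\partial\HH=\PP^1(\R)$. Let $\Gamma\leq PSL(2,\R)$ be a lattice.

\begin{definition}\label{def:anosov}
A representation $\rho\colon\Gamma\to SO(W)$ is \textbf{cusped Anosov} if there is a continuous equivariant map $\xi$ from $\partial\HH$ to the space of real isotropic planes such that:
\begin{description}
\item[(i).] $\xi(a)\cap\xi(b)=0$ for $a\neq b$;
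\item[(ii).] if $\gamma_j\in\Gamma$ and $\gamma_j\cdot i\to a\in\partial\HH$, then $\rho(\gamma_j)^{-1}$ contracts $\xi(a)$.
\end{description}
\end{definition}

This is a form of the relative Anosov condition of \cite{KL23,CZZ22}. We usually drop $\rho$ from the notation. Put
\[
Z_a:=\PP(\xi(a)_\C),\qquad \Lambda:=\bigcup_{a\in\partial\HH}Z_a,\qquad \Omega(\C):=Z\setminus\Lambda,
\]
and let $\Omega(\R)$ be the set of real points of $\Omega(\C)$. The lines $Z_a$ are disjoint, so $\Lambda$ is homeomorphic to an $S^2$-bundle over a circle. By Alexander duality, $\Omega(\C)$ is connected.

A sequence of distinct elements of $\Gamma$ has a subsequence with $\gamma_j\cdot i\to a$ and $\gamma_j^{-1}\cdot i\to b$ in $\partial\HH$. For such a sequence, Lemma \ref{lem:dyn} gives
\begin{equation}\label{eq:dyn}
x_j\to x\in Z\setminus Z_b\quad\Longrightarrow\quad \gamma_jx_j\ \text{accumulates only on}\ Z_a.
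\end{equation}
In particular $\Gamma$ acts properly discontinuously on $\Omega(k)$, for $k=\R,\C$. The quotients
\[
S(k):=\Gamma\backslash\Omega(k)
\]
are orbifolds, and they are manifolds if $\Gamma$ is torsion-free.

\section{Filip's quotients and their compactifications}\label{S3}

Consider a polarized real variation of Hodge structure of weight $3$ and type $(1,1,1,1)$ on the orbifold $\Gamma\backslash\HH$, with fiber $V$. Let $\rho\colon\Gamma\to SO(W)$ be induced by its monodromy.

\begin{definition}
The variation satisfies \textbf{Assumption A} if the second fundamental form $\mathcal{V}^{2,1}\to\mathcal{V}^{1,2}\otimes\Omega^1$ is an isomorphism everywhere, cusps included. That is, its norm for the Hodge and hyperbolic metrics is bounded below by a positive constant.
\end{definition}

\begin{theorem}[Filip \cite{Fil21}]\label{thm:filip}
Under Assumption A, the representation $\rho$ is cusped Anosov.
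\end{theorem}

\begin{proof}
Filip states this in terms of his log-Anosov condition. The conditions of Definition \ref{def:anosov} are checked in the \textbf{Appendix}.
\end{proof}

By (F1), $\xi$ is a curve in $\PP(V)$, and $\Omega(k)$ consists of the Lagrangians containing no point of this curve. Thus $S(\R)$ and $S(\C)$ are the spaces in Questions 1 and 2. The three theorems below hold for every cusped Anosov representation.

\begin{theorem}\label{thmA}
There are compact real-analytic orbifolds without boundary $\overline{S}(\R)\subset\overline{S}(\C)$, containing $S(\R)$ and $S(\C)$ as dense open subsets, with the following properties.
\begin{description}
\item[(i).] The complement $\overline{S}(k)\setminus S(k)$ is a disjoint union of closed manifolds $F_p(k)$, indexed by the cusps $p$ of $\Gamma\backslash\HH$. Each $F_p(k)$ has a neighborhood isomorphic to $\Delta\times F_p(k)$, where $\Delta$ is a disk.
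\item[(ii).] The manifold $F_p(\C)$ is simply connected, of dimension $4$ and Euler characteristic $4$. The manifold $F_p(\R)$ has dimension $1$.
\item[(iii).] Complex conjugation extends to a real-analytic involution of $\overline{S}(\C)$.
\item[(iv).] If $\Gamma$ is torsion-free, then both spaces are closed manifolds, and $\overline{S}(\R)$ is the fixed locus of this involution.
\end{description}
\end{theorem}

\begin{proof}
See \textbf{Sections \ref{S4}} and \textbf{\ref{S5}}.
\end{proof}

Let $\Gamma_p$ be the infinite cyclic stabilizer of a cusp $p\in\partial\HH$. The proof will identify the end of $S(\C)$ at $p$ with the end of $\Gamma_p\backslash(Z\setminus Z_p)$. Hence every $\Gamma_p$-invariant rational function on $Z$ defines a meromorphic function on this end.

By a \textbf{complex compactification} of $S(\C)$ we mean a normal compact complex space in which $S(\C)$ is the complement of a nowhere dense analytic subset, called the boundary.

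\begin{theorem}\label{thmB}
Let $X$ be a complex compactification of $S(\C)$, with boundary $B$.
\begin{description}
\item[(i).] If $\Gamma$ has a cusp, then $X$ and $B$ are not both smooth along $B$.
\item[(ii).] The space $X$ is not bimeromorphic to a compact K\"ahler manifold. In particular, $S(\C)$ is not an algebraic variety.
\item[(iii).] If the monodromy at a cusp $p$ is quasi-unipotent, then some $\Gamma_p$-invariant rational function on $Z$ does not extend meromorphically from the end at $p$ across $B$.
\end{description}
\end{theorem}

\begin{theorem}\label{thmC}
Suppose that $\rho(\Gamma)$ is Zariski dense, or more generally that its Zariski closure contains a copy of $PSL(2,\C)$ acting irreducibly on $W_\C$. Then every holomorphic map from $S(\C)$ to a reduced complex space of dimension at most $2$ is constant.
\end{theorem}

These two theorems are proved in \textbf{Section \ref{S6}}.

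\begin{remark}
For the mirror quintic, $\Gamma$ is the triangle group of type $(5,\infty,\infty)$ and the monodromy is Zariski dense. The Dwork pencil over $\PP^1\setminus(\mu_5\cup\{\infty\})$ corresponds to a torsion-free subgroup of index $5$. For this subgroup, Theorem \ref{thmA} gives closed manifolds by filling six ends.
\end{remark}

\section{The model of a cusp}\label{S4}

Fix a cusp $p$, and let $T\in SO(W)$ be the image of a generator of $\Gamma_p$. Both $T^j$ and $T^{-j}$ contract $\xi(p)$. By Lemma \ref{lem:dyn}, the group $\langle T\rangle$ acts freely and properly on $U_p:=Z\setminus Z_p$. In this section we describe the end of
\[
M_p:=\langle T\rangle\backslash U_p.
\]

Write the Jordan decomposition as $T=T_s\exp(N)$. The Jacobson-Morozov theorem, applied in the reductive centralizer of $T_s$, gives a homomorphism $\tau\colon SL(2,\R)\to SO(W)$ which commutes with $T_s$ and satisfies
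\[
\tau\begin{pmatrix}1&t\\0&1\end{pmatrix}=\exp(tN).
\]
Choose an inner product on $W$ for which $\tau(g^{\mathrm t})$ is the adjoint of $\tau(g)$, and extend it to a Hermitian product $(\cdot,\cdot)$ on $W_\C$.

Let $W^+$ be the sum of the weight spaces of positive weight for the diagonal matrices. It is isotropic and stable under the upper triangular matrices. So we may define $\xi_0(g\cdot\infty):=\tau(g)W^+$ for $g\in SL(2,\R)$.

\begin{lemma}\label{lem:sl2}
\begin{description}
\item[(i).] We have $W^+=\xi(p)$, and the zero weight space is a non-isotropic line.
\item[(ii).] The pair $(\tau,\xi_0)$ satisfies both conditions of Definition \ref{def:anosov}, with $SL(2,\R)$ in place of $\Gamma$.
\item[(iii).] For a suitable choice of the inner product, $T_s=\exp(A)$, where $A\in\mathfrak{so}(W)$ is skew-adjoint and commutes with $\tau$.
\end{description}
\end{lemma}

\begin{proof}
Let $W_<$ and $W_>$ be the sums of the generalized eigenspaces of $T$ for the eigenvalues of modulus $<1$ and $>1$. They are isotropic, and dual to each other under $q$. By Lemma \ref{lem:dyn}(i), both lie in the isotropic plane $\xi(p)_\C$. Hence both are zero, and the powers of $T_s$ are bounded.

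Write $g=\kappa\,\mathrm{diag}(s,s^{-1})\,\kappa'$ with $\kappa,\kappa'\in SO(2)$ and $s\geq1$. Then
\begin{equation}\label{eq:cartan}
\big\|\tau(g)^{-1}|_{\tau(\kappa)W^+}\big\|\leq s^{-1},\qquad
\|\tau(g)^{-1}w\|\geq\mathrm{dist}(w,\tau(\kappa)W^+).
\end{equation}
If $g_j\cdot i\to a\in\partial\HH$, then $s_j\to\infty$ and $\tau(\kappa_j)W^+\to\xi_0(a)$.

The sequence $\exp(-jN)=T_s^jT^{-j}$ contracts $\xi(p)$, so the second inequality gives $\xi(p)\subset W^+$. Isotropic subspaces have dimension at most $2$, so equality holds. The weights are symmetric about zero, and (i) follows.

The first inequality gives condition (ii) of Definition \ref{def:anosov}. Condition (i) holds for the pair $0,\infty$, because $\xi_0(0)$ is the sum of the negative weight spaces. It follows for all pairs by double transitivity.

By (i), exactly one irreducible summand of $W$ has odd dimension. The summands of even dimension have even multiplicity, since $W$ is orthogonal. Therefore
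\begin{equation}\label{eq:types}
W\cong\mathrm{Sym}^4\R^2\qquad\text{or}\qquad W\cong(\R^2\otimes\R^2)\oplus\R,
\end{equation}
where $\tau$ acts on the first tensor factor in the second case. In the first case the centralizer of $\tau$ in $SO(W)$ is trivial. In the second it is $SL(2,\R)$, acting on the second factor. There $T_s$ is a rotation in a suitable basis, and we use the standard inner product in that basis. This proves (iii).
\end{proof}

The two cases in \eqref{eq:types} are those of a point of maximal unipotent monodromy and of a conifold point. Define
\[
\Omega_0:=Z\setminus\bigcup_{a\in\partial\HH}\PP(\xi_0(a)_\C)\ \subset U_p,
\]
\begin{equation}\label{eq:F}
F_p:=\{[w]\in Z\mid (d\tau(Y)w,w)=0\ \text{for all symmetric}\ Y\in\mathfrak{sl}(2,\R)\}.
\end{equation}
We put $F_p(\C):=F_p$, and write $F_p(\R)$ for the set of its real points. For $z=x+iy\in\HH$ let
\[
b_z:=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.
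\]

\begin{prop}\label{prop:model}
The set $F_p$ is a closed, simply connected real-analytic $4$-manifold with $\chi(F_p)=4$. The map
\[
\Psi\colon\HH\times F_p\to\Omega_0,\qquad \Psi(z,f):=\tau(b_z)\exp(\mathrm{Re}(z)A)f,
\]
is a real-analytic diffeomorphism. It satisfies $\Psi(z+1,f)=T\Psi(z,f)$ and $\overline{\Psi(z,f)}=\Psi(z,\bar f)$.
\end{prop}

\begin{proof}
For an isotropic vector $w\neq0$, define a function on $\HH$ by
\[
e_w(g\cdot i):=\|\tau(g)^{-1}w\|^2.
\]
Along a geodesic it has the form $\sum_mc_me^{-mt}$, where the $c_m$ are the squared norms of the weight components of a translate of $w$. By Lemma \ref{lem:sl2}(i), $c_m>0$ for some $m\neq0$. So $e_w$ has positive definite Hessian, and any critical point is its unique minimum. By \eqref{eq:F}, the point $i$ is critical if and only if $[w]\in F_p$.

If $w\in\xi_0(a)_\C$, then $e_w$ tends to zero along a ray towards $a$, so it has no critical point. If $[w]\in\Omega_0$, then $e_w$ is proper, by Lemmas \ref{lem:dyn}(i) and \ref{lem:sl2}(ii). It then has a critical point $\varphi([w])$, which depends real-analytically on $[w]$ by the implicit function theorem.

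The map $\varphi\colon\Omega_0\to\HH$ is $SL(2,\R)$-equivariant, hence a submersion, and $\varphi^{-1}(i)=F_p$. It is invariant under $\exp(\R A)$ and under conjugation. This gives the assertions on $\Psi$. The fiber $F_p$ is compact because it is closed in $Z$.

Finally, $Z\setminus\Omega_0$ is the image of an $S^2$-bundle over a circle under a smooth injective map. The quadric $Z$ is simply connected of real dimension $6$, so $\Omega_0$ is connected and simply connected by transversality. Duality gives $\chi(\Omega_0)=\chi(Z)-0=4$. Since $F_p$ is homotopy equivalent to $\Omega_0$, the proof is complete.
\end{proof}

Define the \textbf{height} $\eta_p\colon U_p\to[0,\infty)$ by $\eta_p(\Psi(z,f)):=\mathrm{Im}(z)$ on $\Omega_0$, and by $\eta_p:=0$ elsewhere. It is $T$-invariant.

\begin{lemma}\label{lem:height}
\begin{description}
\item[(i).] If $\eta_p(x_j)\to\infty$, then $x_j$ accumulates only on $Z_p$.
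\item[(ii).] For every $c>0$ there is a compact set $C\subset U_p$ with $\{\eta_p\leq c\}=\langle T\rangle C$.
\end{description}
\end{lemma}

\begin{proof}
The set $F_p$ is compact, stable under $\exp(\R A)$, and contained in $\Omega_0$. By Lemma \ref{lem:sl2}(ii), statement \eqref{eq:dyn} holds for $\tau$. Hence, if $z_j\to a\in\partial\HH$ and $f_j\in F_p$, then $\Psi(z_j,f_j)$ accumulates only on $\PP(\xi_0(a)_\C)$.

Taking $a=\infty$ gives (i). Taking $a=0$ shows that
\[
C_0:=\PP(\xi_0(0)_\C)\cup\{\Psi(iy,f)\mid 0<y\leq c,\ f\in F_p\}
\]
is a compact subset of $U_p$. Now $\{\eta_p\leq c\}=\exp(\R(N+A))C_0$ and $T=\exp(N+A)$. So we may take $C=\exp([0,1](N+A))C_0$.
\end{proof}

Thus the complement of a compact set in $M_p$ is
\begin{equation}\label{eq:end}
E_p(c):=\langle T\rangle\backslash\{\eta_p>c\}\ \cong\ \Delta_c^*\times F_p,\qquad \Psi(z,f)\mapsto(e^{2\pi iz},f),
\end{equation}
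where $\Delta_c^*$ is the punctured disk of radius $e^{-2\pi c}$.

\section{Proof of Theorem \ref{thmA}}\label{S5}

Let $\mathcal{P}\subset\partial\HH$ be a set of representatives for the finitely many cusps. The sets $\Omega_0$ were defined using auxiliary copies of $SL(2,\R)$, whose limit curves usually differ from $\xi$. We now show that they nevertheless describe all the ends of $S(\C)$.

\begin{prop}\label{prop:ends}
For all sufficiently large $c$, the following hold for all $p,p'\in\mathcal{P}$.
\begin{description}
\item[(i).] The set $\{\eta_p>c\}$ is contained in $\Omega(\C)$.
\item[(ii).] If $\gamma\in\Gamma$, $\eta_p(x)>c$ and $\eta_{p'}(\gamma x)>c$, then $p=p'$ and $\gamma\in\Gamma_p$.
\item[(iii).] If $\eta_p(x_j)\to\infty$, then the images of the $x_j$ have no accumulation point in $S(\C)$.
\item[(iv).] The complement in $S(\C)$ of the union of the images of the sets $\{\eta_p>c\}$ is compact.
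\end{description}
\end{prop}

\begin{proof}
(i) Choose a compact arc $I\subset\partial\HH\setminus\{p\}$ whose $\Gamma_p$-translates cover $\partial\HH\setminus\{p\}$. The union of the $Z_a$ with $a\in I$ is compact and disjoint from $Z_p$. By Lemma \ref{lem:height}(i), $\eta_p$ is bounded on it. By invariance, $\eta_p$ is bounded on $\Lambda\setminus Z_p$.

\medskip
For the next two parts we use an observation. Suppose that each $\gamma_j$ minimizes the distance $d(i,\gamma\cdot i)$ in its coset $\Gamma_p\gamma_j$. Then $\gamma_j\cdot i$ does not accumulate at $p$. Indeed, in a coordinate with $p=\infty$ these points lie in a vertical strip, and the orbit of any point has bounded imaginary part.

\medskip
(ii) If this fails for arbitrarily large $c$, then for some $p,p'$ there are $x_j$ and $\gamma_j$ with
\[
\eta_p(x_j)\to\infty,\qquad \eta_{p'}(\gamma_jx_j)\to\infty,\qquad \gamma_jp\neq p'.
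\]
These conditions persist if we replace $(\gamma_j,x_j)$ by $(\delta'\gamma_j\delta,\delta^{-1}x_j)$ with $\delta\in\Gamma_p$ and $\delta'\in\Gamma_{p'}$. So we may assume that $\gamma_j$ minimizes $d(i,\gamma\cdot i)$ in its double coset. By Lemma \ref{lem:height}(i), we may also assume that $x_j\to x\in Z_p$ and $\gamma_jx_j\to x'\in Z_{p'}$.

If $\gamma_j=\gamma$ infinitely often, then $x'\in Z_{\gamma p}\cap Z_{p'}$, which is empty. Otherwise we may assume $\gamma_j\cdot i\to a$ and $\gamma_j^{-1}\cdot i\to b$. The observation gives $a\neq p'$ and $b\neq p$. Then $x\notin Z_b$, so \eqref{eq:dyn} gives $x'\in Z_a\cap Z_{p'}$, which is again empty.

\medskip
(iii) Suppose that $\gamma_jx_j\to x'\in\Omega(\C)$ along a subsequence. As before, we may assume that $\gamma_j$ is minimal in $\gamma_j\Gamma_p$ and that $x_j\to x\in Z_p$. If $\gamma_j=\gamma$ infinitely often, then $x'=\gamma x\in\Lambda$. Otherwise we may assume $\gamma_j^{-1}\cdot i\to b\neq p$, and \eqref{eq:dyn} gives $x'\in\Lambda$. Both are contradictions.

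\medskip
(iv) Consider the compact set
\[
K:=\{[w]\in Z\mid \|\gamma w\|\geq\|w\|\ \text{for all}\ \gamma\in\Gamma\}.
\]
For $[w]\in\Omega(\C)$, the function $\gamma\mapsto\|\gamma w\|$ is proper by Lemma \ref{lem:dyn}(i). So every orbit in $\Omega(\C)$ meets $K$.

We claim that $K$ meets $Z_\zeta$ only if $\zeta$ is a parabolic fixed point. Every other point $\zeta\in\partial\HH$ is conical \cite{BM74}: there are $\gamma_j\in\Gamma$ with $\gamma_j\zeta\to a$ and $\gamma_j\cdot i\to b$, where $a\neq b$. Let $[w]\in Z_\zeta$. Then $\gamma_j[w]$ accumulates only on $Z_a$, while $\gamma_j^{-1}$ contracts $\xi(b)$. Lemma \ref{lem:dyn}(i) gives $\|w\|/\|\gamma_jw\|\to\infty$, so $[w]\notin K$. This proves the claim.

The complement in (iv) is closed. Suppose it contains a sequence without accumulation points, and lift this sequence to points $[w_j]\in K\cap\Omega(\C)$. A subsequence converges to a point of $K\cap\Lambda$. By the claim, this point lies in $Z_{\gamma p}$ for some $\gamma\in\Gamma$ and $p\in\mathcal{P}$. Replace $w_j$ by $\gamma^{-1}w_j$, and the norm by $\|\gamma(\cdot)\|$. Then $[w_j]$ converges to a point of $Z_p$, and
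\begin{equation}\label{eq:min}
\eta_p([w_j])\leq c,\qquad \|T^nw_j\|\geq\|w_j\|\quad\text{for all}\ n\in\mathbb{Z}.
\end{equation}
By Lemma \ref{lem:height}(ii), we can write $w_j=T^{n_j}w_j'$ so that, along a subsequence, $[w_j']$ converges in $U_p$. We must have $|n_j|\to\infty$, because $[w_j]$ tends to $Z_p$. Then $\|w_j\|/\|w_j'\|\to\infty$ by Lemma \ref{lem:dyn}(i), which contradicts \eqref{eq:min}.
\end{proof}

We can now construct the compactifications. By Proposition \ref{prop:ends}(i) and (ii), the spaces $E_p(c)$ embed as disjoint open subsets of $S(\C)$, and they contain no orbifold points. Using \eqref{eq:end}, set
\[
\overline{S}(\C):=S(\C)\ \cup\ \bigsqcup_{p\in\mathcal{P}}\Delta_c\times F_p,
\]
where $\Delta_c^*\times F_p$ is glued to $E_p(c)$. The gluing maps are real-analytic. Part (iii) of the proposition separates points of $S(\C)$ from the new points, so the space is Hausdorff. It is compact by part (iv), applied with a constant $c'>c$.

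By Proposition \ref{prop:model}, conjugation acts on $\Delta_c^*\times F_p$ by $(s,f)\mapsto(s,\bar f)$. It therefore extends to $\overline{S}(\C)$. The set $F_p(\R)$ is a compact manifold, being the fixed set of an involution of $F_p$. It has dimension $1$, because $\Psi$ identifies $\HH\times F_p(\R)$ with a non-empty open subset of the real quadric.

Let $\overline{S}(\R)$ be the closure of $S(\R)$ in $\overline{S}(\C)$. It meets $\Delta_c\times F_p$ in $\Delta_c\times F_p(\R)$. This proves parts (i)--(iii) of the theorem.

If $\Gamma$ is torsion-free, it acts freely on $\Omega(\C)$. A relation $\bar x=\gamma x$ then implies $\gamma^2x=x$, hence $\gamma=1$. So the fixed locus of conjugation on $S(\C)$ is $S(\R)$, and (iv) follows.\qed

\section{Some complex-analytic aspects}\label{S6}

\subsection{Proof of Theorem \ref{thmC}}

\begin{lemma}\label{lem:rational}
The lines contained in $\Omega(\C)$ cover a non-empty open set. Every meromorphic function on $\Omega(\C)$ is rational.
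\end{lemma}

\begin{proof}
Let $v_a\in V$ correspond to the line $Z_a$ under (F1). Then $\omega(v_a,v_b)\neq0$ for $a\neq b$. Hence $\omega(v_0+iv_\infty,v_a)\neq0$ for every $a$, and the line of $v_0+iv_\infty$ lies in $\Omega(\C)$. So do all nearby lines, which proves the first assertion.

Let $f$ be meromorphic on $\Omega(\C)$. Choose a point $x$ at which $f$ is holomorphic and which lies on a line $\ell\subset\Omega(\C)$. In a standard affine chart $\C^3\subset Z$ around $x$, the lines of $Z$ are the affine lines whose directions lie on a fixed smooth conic. Take three distinct points of this conic near the direction of $\ell$ as coordinate directions.

Every coordinate line passing near $x$ then has its closure in $\Omega(\C)$. So on a small polydisk, $f$ is holomorphic and rational in each variable separately. Such a function is rational \cite[Chap. IX]{BoM48}. Since $\Omega(\C)$ is connected, $f$ agrees with this rational function everywhere.
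\end{proof}

Suppose there is a non-constant map as in Theorem \ref{thmC}, and pull it back to $\Omega(\C)$. The kernel of its differential is a meromorphic distribution of rank $1$ or $2$. In a rational frame of the tangent bundle of $Z$, the ratios of its Pl\"ucker coordinates are meromorphic functions. By Lemma \ref{lem:rational}, it is a rational distribution on $Z$.

This distribution is invariant under $\rho(\Gamma)$, hence under its Zariski closure, hence under an irreducible $PSL(2,\C)$. Identify $W_\C$ with the space of binary quartics. The group $PSL(2,\C)$ has an open orbit in $Z$, namely the orbit of a quartic whose roots are the vertices of a regular tetrahedron. By invariance, the distribution is defined on the whole of this orbit.

The stabilizer of that quartic is the tetrahedral group $A_4$, and the tangent space is its adjoint representation on $\mathfrak{sl}(2,\C)$. This representation is irreducible, so it has no invariant subspace of dimension $1$ or $2$. This is a contradiction.\qed

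\subsection{Proof of Theorem \ref{thmB}}

Since $X$ is normal, $B$ does not disconnect it locally. By Proposition \ref{prop:ends}, $B$ is therefore a disjoint union of compact analytic sets $B_p$, $p\in\mathcal{P}$, such that the sets $E_p(c)\cup B_p$ form a basis of neighborhoods of $B_p$. Each $B_p$ is connected, because each $E_p(c)$ is.

\subsubsection*{Part (i)}

Suppose that $X$ and $B$ are smooth along $B_p$. After blowing up, $B_p$ is a smooth connected surface $D$. Let $\Sigma\to D$ be its unit normal circle bundle, embedded in $E_p(c)$.

The end at $p$ has two cofinal systems of collars, with cross-sections $\Sigma$ and $S^1\times F_p$. Interleaving them shows that $\Sigma$ is homotopy equivalent to $S^1\times F_p$. By Proposition \ref{prop:model}, we have $\pi_1(\Sigma)=\mathbb{Z}$, and the universal cover $\widetilde\Sigma$ has finite Betti numbers and Euler characteristic $4$. Let $m\in\mathbb{Z}$ be the class of a fiber of $\Sigma\to D$.

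If $m=0$, then $\widetilde\Sigma$ is a circle bundle over the universal cover $\widetilde D$. The Gysin sequence shows, by induction on the degree, that $\widetilde D$ has finite Betti numbers. It then gives $\chi(\widetilde\Sigma)=0$, a contradiction.

So $m\neq0$. Then $\pi_1(D)=\mathbb{Z}/m$, and $\widetilde\Sigma\to\widetilde D$ has fiber $\R$. Hence $\chi(D)=4/|m|\neq0$. The fiber of $\Sigma\to D$ is non-zero in $H_1(\Sigma,\Q)$, so the normal bundle of $D$ has vanishing rational first Chern class. It follows that
\[
c_2(TX|_D)=c_2(D)\neq0\quad\text{in}\ H^4(D,\Q),
\]
and that $H^4(D,\Q)\to H^4(\Sigma,\Q)$ is injective. Thus $c_2(TX|_\Sigma)\neq0$.

On the other hand, $\Sigma\subset E_p(c)\subset M_p$, so this class is the restriction of $c_2(M_p)$. The quadric $Z$ has the Betti numbers of $\PP^3$, and the line $Z_p$ carries its homology in degrees $0$ and $2$. Hence $H^j(U_p,\Q)\cong H_{6-j}(Z,Z_p;\Q)$ vanishes for $j\geq3$. The Wang sequence of the cyclic cover $U_p\to M_p$ now gives $H^4(M_p,\Q)=0$, a contradiction.

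\subsubsection*{Part (ii)}

Suppose that $X$ is bimeromorphic to a compact K\"ahler manifold $\widehat X$. We obtain a $\Gamma$-invariant meromorphic map from $\Omega(\C)$ to $\widehat X$ of generic rank $3$.

On a line of $Z$, the tangent bundle is $\mathcal{O}(2)\oplus\mathcal{O}(1)\oplus\mathcal{O}$. So the bundle of $2$-forms has no non-zero section on a line. By Lemma \ref{lem:rational}, $\Omega(\C)$ has no non-zero holomorphic $2$-form. Hence $H^{2,0}(\widehat X)=0$, and $\widehat X$ is projective by Kodaira's embedding theorem.

There are therefore three algebraically independent $\Gamma$-invariant meromorphic functions on $\Omega(\C)$. They are rational by Lemma \ref{lem:rational}, so they are invariant under the Zariski closure of $\rho(\Gamma)$. This is impossible, because the general orbit of that group has positive dimension.

\subsubsection*{Part (iii)}

The complement of $E_p(c)$ in $M_p$ is compact. Gluing $M_p$ to $E_p(c)\cup B_p$ thus gives a complex compactification $\overline M$ of $M_p$.

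As $T_s$ has finite order, the Zariski closure of $\langle T\rangle$ is the one-dimensional group $G=\langle T_s\rangle\times\exp(\C N)$. Its orbits in $U_p$ are curves. Since $G/\langle T\rangle\cong\C^*$, their images in $M_p$ are isomorphic to $\C^*$.

By Rosenlicht's theorem \cite{Ros56}, invariant rational functions separate general orbits. So they define a dominant rational map $\pi$ from $Z$ to a projective surface $Y$, whose fibers on some invariant Zariski open set are orbits. An invariant subvariety of $U_p$ of dimension at most $2$ cannot dominate $Y$. Hence the general fiber of $\pi$, on its whole domain of definition in $U_p$, is a single orbit.

Suppose that all invariant rational functions extend meromorphically to $\overline M$. Resolving singularities and indeterminacy, we get a compact complex manifold $\widehat M$ and a holomorphic map $\pi\colon\widehat M\to Y$. Its general fiber is a smooth compact curve which becomes $\C^*$ after finitely many points are removed. So the general fiber is $\PP^1$.

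The coherent sheaf $\pi_*K_{\widehat M}^{-1}$ then has general fiber $H^0(\PP^1,\mathcal{O}(2))$, and it is globally generated after an ample twist. A ratio of two sections gives a meromorphic function on $\widehat M$ which is non-constant on a general fiber.

Pull this function back to $U_p$. The line $Z_p$ has codimension $2$, so the pullback extends to a rational function on $Z$ by Levi's theorem. It is invariant under $T$, hence under $G$. So it is constant on the general fiber, a contradiction.\qed

\begin{remark}
At a unipotent conifold point the obstruction in (iii) is explicit. Here $Z=\{ad-bc=t^2\}$, and $T$ adds $(c,d)$ to $(a,b)$. The map $[c:d:t]$ makes $M_p$ a principal $\C^*$-bundle over $\PP^2\setminus\{[0:0:1]\}$. On the chart $t=1$, the fiber coordinates $e^{2\pi ia/c}$ and $e^{2\pi ib/d}$ differ by the factor $e^{2\pi i/(cd)}$. This is the classical example of a line bundle on $\C^2\setminus\{0\}$ that does not extend across the origin; see \cite{Ser66}. Quotients of open subsets of this quadric by Kleinian groups were studied by Guillot \cite{Gui07}.
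\end{remark}

\begin{remark}\label{rem:wild}
For quasi-unipotent monodromy, part (iii) excludes a boundary of codimension at least $2$, by Levi's theorem. It also excludes any normal crossing compactification on which the multivalued map to $Z$ behaves as in the nilpotent orbit theorem. By this we mean that it is locally of the form $\exp\big(\frac{1}{2\pi i}\sum_jm_j\log(s_j)N\big)\psi(s)$ with $\psi$ meromorphic. We do not know whether there is a complex compactification which is not bimeromorphic to a K\"ahler manifold, has a singular boundary divisor on every resolution, and along whose boundary the map to $Z$ has essential singularities.
\end{remark}

\section{Appendix: Assumption A and the Anosov property}

We prove Theorem \ref{thm:filip}. The gradient estimate and its use are due to Filip \cite{Fil21}.

After a Tate twist, $W$ carries a variation of Hodge structure of type $(1,1,1,1,1)$ over $\HH$. Let $\|\cdot\|_x$ be the Hodge norm at $x\in\HH$, so that $\|\rho(\gamma)w\|_{\gamma x}=\|w\|_x$. For real $w$, and a suitable normalization of $q$,
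\[
\|w\|_x^2=2|w^{1,3}|^2+2|w^{0,4}|^2+|w^{2,2}|^2,\qquad
q(w,w)=2|w^{1,3}|^2-2|w^{0,4}|^2-|w^{2,2}|^2.
\]
Period maps are Lipschitz for the hyperbolic metric \cite{GS69}. So there is a constant $C$ with
\begin{equation}\label{eq:lip}
\|w\|_y\leq e^{Cd(x,y)}\|w\|_x\qquad\text{for all}\ x,y\in\HH.
\end{equation}

\begin{lemma}\label{lem:growth}
There are constants $c,c_1>0$ with the following property. If $w\in W$ satisfies $q(w,w)\geq0$ and $w^{0,4}(x)=0$, then $\|w\|_y\geq c_1e^{c\,d(x,y)}\|w\|_x$ for all $y\in\HH$.
\end{lemma}

\begin{proof}
We may assume $w\neq0$. Since $q(w,w)\geq0$, we have $|w^{1,3}|\geq\frac12\|w\|$ at every point. The component $w^{0,4}$ is a holomorphic section of a Hermitian line bundle. Up to sign, its covariant derivative is the image of $w^{1,3}$ under the second fundamental form
\[
\mathcal{V}^{2,1}\wedge\mathcal{V}^{0,3}\to\mathcal{V}^{1,2}\wedge\mathcal{V}^{0,3}\otimes\Omega^1.
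\]
Put $h:=|w^{0,4}|$. By Assumption A, the zeros of $h$ are isolated, and away from them
\begin{equation}\label{eq:grad}
|\nabla h|\geq c\|w\|\geq ch
\end{equation}
for a uniform constant $c>0$.

The vector field $h\nabla h/|\nabla h|^2$ has bounded length and increases $\log h$ at unit rate. It is therefore complete on $\{h>0\}$, and it identifies this set with the product of $\R$ and any level set. The set $\{h>0\}$ is connected, so every positive level set is connected.

Choose a closed disk around $x$ containing no other zero of $h$. A sufficiently low level set meets this disk and misses its boundary, so it lies inside the disk. Hence every descending gradient line ends at $x$, and by \eqref{eq:grad} it has finite length.

Parametrize the gradient line from $x$ to $y$ by arc length $s$. By \eqref{eq:lip} and \eqref{eq:grad}, we have $h\geq ce^{-C}\|w\|_x$ at $s=1$, and $dh/ds\geq ch$ throughout. The length of the line is at least $d(x,y)$, and $\|w\|_y\geq h(y)$. This proves the lemma for $d(x,y)\geq1$. The remaining case follows from \eqref{eq:lip}.
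\end{proof}

Two Hodge norms differ by an element of $SO(W)$. So the identity map from $(W,\|\cdot\|_x)$ to $(W,\|\cdot\|_y)$ has singular values $s_1\geq s_2\geq1\geq s_2^{-1}\geq s_1^{-1}$.

There is a hyperplane on which $\|w\|_y\leq s_2\|w\|_x$. It contains a non-zero real vector of type $(3,1)+(1,3)$ at $x$. Lemma \ref{lem:growth} applies to this vector, and gives
\begin{equation}\label{eq:gap}
s_2\geq c_1e^{c\,d(x,y)}.
\end{equation}

When $d(x,y)$ is large, let $P(x,y)$ be the plane belonging to the two smallest singular values. It is isotropic and depends continuously on $y$. The space belonging to the three smallest singular values is its $q$-orthogonal complement. For every $w\in W$ we have
\begin{equation}\label{eq:dist}
\mathrm{dist}_x(w,P(x,y))\leq\|w\|_y.
\end{equation}

Suppose $d(y,y')\leq1$. By \eqref{eq:lip}, \eqref{eq:gap} and \eqref{eq:dist}, the distance between $P(x,y)$ and $P(x,y')$ is $O(e^{-c\,d(x,y)})$. So $P(x,\cdot)$ converges uniformly along the rays from $x$, and it extends continuously to a map $\xi$ on $\partial\HH$. Applying \eqref{eq:dist} at a second base point to unit vectors of $P(x,y)$ shows that $\xi$ is independent of $x$. It is therefore equivariant.

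Condition (ii) of Definition \ref{def:anosov} holds with $P_j=P(i,\gamma_j\cdot i)$, by \eqref{eq:gap} and the identity $\|\rho(\gamma)^{-1}w\|_i=\|w\|_{\gamma\cdot i}$.

For condition (i) we use the theorem of Bochi and Gourmelon \cite{BG09}, in the following form \cite[Sec. 2]{BPS19}. Let $(A_n)_{n\in\mathbb{Z}}$ be matrices in $GL(5,\R)$ with $\|A_n^{\pm1}\|$ bounded. Suppose that the ratio of the second to the third singular value of $A_{n+l-1}\cdots A_n$ grows exponentially in $l$, uniformly in $n$. Then the following two limits exist as $l\to\infty$ and are complementary:
\begin{itemize}
\item the limit of the image of the most expanded plane of $A_{-1}\cdots A_{-l}$;
\item the limit of the least expanded $3$-space of $A_{l-1}\cdots A_0$.
\end{itemize}

Given $a\neq b$, take unit-spaced points $x_n$ on the geodesic from $a$ to $b$. Let $A_n$ be the matrix of the identity map, in orthonormal bases for $\|\cdot\|_{x_n}$ and $\|\cdot\|_{x_{n+1}}$. The hypotheses hold by \eqref{eq:lip} and \eqref{eq:gap}, and the two limits are $\xi(a)$ and $\xi(b)^\perp$. Hence $\xi(a)\cap\xi(b)=0$.\qed

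\end{document}
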